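\documentclass[11pt,reqno]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{overview*}{Overview}

\title{A Resolvent Proof of Functoriality for Higher Rho Invariants}
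\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Xie, and Yu proved that the maximal higher rho invariant of a closed spin
manifold with positive scalar curvature is functorial under quotient maps
between Galois covers. We give a short, self-contained proof. The resolvent of
the lifted Dirac operator is expressed through the resolvent on the base by a
formula that is the same for every cover, and the Stone--Weierstrass theorem
then gives functoriality. The formula also produces the maximal functional
calculus, so wave operators are not needed at any stage.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec intro}

Positive scalar curvature on a closed spin manifold makes the Dirac operator
invertible on every Galois cover. The higher index is then zero, and the
\emph{higher rho invariant} \cite{Roe,HR3,XY} records the reason for its
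vanishing. This paper concerns the dependence of that invariant on the cover.

A quotient map $M_1\to M_2$ between Galois covers, with deck groups $\Gamma_1$
and $\Gamma_2$, gives rise to \emph{folding maps}
\[
\Psi\colon C^*_{\max}(M_1)^{\Gamma_1}\to C^*_{\max}(M_2)^{\Gamma_2},\qquad
\Psi_{L,0}\colon C^*_{L,0,\max}(M_1)^{\Gamma_1}\to C^*_{L,0,\max}(M_2)^{\Gamma_2}
\]
on maximal Roe algebras and obstruction algebras \cite{CWY,GXY}. Our aim is a
simpler proof of the following result of Guo, Xie, and Yu
\cite[Theorem 1.1]{GXY}.

\begin{theorem}
\label{thm main}
Suppose that $N$ is a closed Riemannian spin manifold whose scalar curvature is
positive. Let $M_1\to N$ be a Galois cover with deck group $\Gamma_1$, let $H$ be
normal in $\Gamma_1$, and put $M_2=M_1/H$ and $\Gamma_2=\Gamma_1/H$. Then the
Dirac operators $D_1$ on $M_1$ and $D_2$ on $M_2$ satisfy
\[
(\Psi_{L,0})_*\big(\rho_{\max}(D_1)\big)=\rho_{\max}(D_2)
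\in K_\bullet\big(C^*_{L,0,\max}(M_2)^{\Gamma_2}\big).
\]
\end{theorem}

As in \cite{GXY}, the point is to show that $\Psi(f(D_1))=f(D_2)$ for
$f\in C_0(\R)$, where the functional calculus is taken in the maximal completion.
We obtain this from the formula
\begin{equation}
\label{eq intro}
(D_j+i\lambda)^{-1}=Q_\lambda(1+R_\lambda)^{-1},\qquad \lambda\in\R,\quad|\lambda|\gg0.
\end{equation}
Here $Q_\lambda$ and $R_\lambda$ are finite sums of lifts of compact operators
that live on small balls in $N$. Folding takes the lift to $M_1$ of such an
operator to its lift to $M_2$. It therefore takes one resolvent to the other, and
the resolvent generates all the $f(D_j)$.

There are two earlier proofs that we know of. The original one starts from the
regularity theorem of \cite{GXY2}. It identifies the wave operator on the maximal
Roe algebra with the wave operator on $L^2$, compares the wave equations of the
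two covers for small times, extends $\Psi$ to multipliers, and applies Fourier
inversion. Zenobi \cite[Theorem 7.6]{Zenobi} later gave a conceptual proof of a
generalization to foliations. It is set in the adiabatic groupoid model, and uses
a deformation to the normal cone and the associated asymptotic morphism. Formula
\eqref{eq intro} replaces all of these steps, including the regularity theorem.
The results we quote are basic elliptic theory on $N$, the Lichnerowicz formula,
and the functional calculus for regular operators on Hilbert modules. We take
definitions from \cite{GXY}, but no lemmas. The non-cocompact variants in
\cite[section 7]{GXY} are not considered here.

The ingredients have a history. Lifting an almost local parametrix to a cover is
Atiyah's idea \cite{Atiyah}, and correcting a parametrix with a large parameter
by a Neumann series is classical. Hanke, Pape, and Schick \cite[section 2]{HPS}
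cut off resolvents from closed manifolds to prove regularity on complete ones.
Naturality of functional calculus is a general principle, see
\cite{Woronowicz}; Piazza and Schick \cite[Appendix C]{PS} use it for Dirac
operators within the Mishchenko--Fomenko calculus. Our contribution is the
observation that the single formula \eqref{eq intro} gives both the existence and
the naturality of the maximal functional calculus.

\begin{overview*}
Section \ref{sec prelim} fixes the setting, and section \ref{sec folding}
constructs the folding maps. Formula \eqref{eq intro} is proved in section
\ref{sec calculus}. It is applied to the higher index in section \ref{sec index}
and to Theorem \ref{thm main} in section \ref{sec rho}. Section \ref{sec exist}
checks, again without wave operators, that the invariants in the theorem exist.
\end{overview*}

\section{Preliminaries}
\label{sec prelim}

\subsection{Notation}
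The unitization and the multiplier algebra of a $C^*$-algebra $A$ are written
$A^+$ and $\cM(A)$. We extend $*$-homomorphisms to unitizations and to matrices
without changing their names. Manifolds, including Galois covers, are connected.
A \emph{small ball} in a closed Riemannian manifold is an open geodesic ball of
radius less than the injectivity radius. It is evenly covered in every cover.

\subsection{Geometric $C^*$-algebras}
Let $N$ be a closed Riemannian manifold with a Hermitian bundle $E_N$, and put
$\HH=L^2(E_N)$. Let $p\colon M\to N$ be a Galois cover with deck group $\Gamma$,
and let $E=p^*E_N$. The \emph{propagation} $\prop(T)$ of a bounded operator $T$
on $L^2(E)$ is the infimum of all $r$ such that $\supp(Tu)$ lies within distance
$r$ of $\supp(u)$ for every compactly supported $u$. We call $T$ \emph{locally
compact} if $\phi T$ and $T\phi$ are compact for all $\phi\in C_c(M)$. The
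equivariant, locally compact operators of finite propagation form a $*$-algebra
$\C[M]^\Gamma$. Those with smooth kernel form a $*$-subalgebra $\cS^\Gamma$.

Take a bounded Borel fundamental domain $\Omega\subseteq M$ whose boundary has
measure zero. Write $\delta_\gamma\otimes v$ for the lift of $v\in\HH$ to
$\gamma\Omega$, so that $L^2(E)=l^2(\Gamma)\otimes\HH$. An equivariant operator
has finite propagation exactly when it is a finite sum of operators
\[
g\otimes B\colon\ \delta_\gamma\otimes v\mapsto\delta_{\gamma g^{-1}}\otimes Bv,
\qquad g\in\Gamma,\quad B\in\mathcal B(\HH),
\]
and it is then locally compact exactly when its coefficients $B$ are compact.
This is the usual $*$-isomorphism with the algebraic tensor product,
\begin{equation}
\label{eq tensor}
\C[M]^\Gamma\cong\C\Gamma\otimes\cK(\HH).
\end{equation}
Since $(g\otimes B)^*(g\otimes B)$ lies in the $C^*$-algebra $1\otimes\cK(\HH)$,
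the image of $g\otimes B$ in any $*$-representation has norm at most $\norm{B}$.
So the supremum $\norm{\cdot}_{\max}$ over all $*$-representations is finite. The
subalgebra $\cS^\Gamma$ is dense for this norm, because it contains $g\otimes B$
whenever $B$ is a rank-one operator made from smooth sections supported in
$p(\operatorname{int}\Omega)$.

\begin{definition}
The \emph{maximal Roe algebra} $A=C^*_{\max}(M)^\Gamma$ is the completion of
$\C[M]^\Gamma$ for $\norm{\cdot}_{\max}$. The \emph{localization algebra}
$C^*_{L,\max}(M)^\Gamma$ is the uniform closure of the bounded, uniformly
continuous paths $r\colon[0,\infty)\to A$ such that $r(t)\in\C[M]^\Gamma$ for
large $t$ and $\prop(r(t))\to0$. The \emph{obstruction algebra}
$C^*_{L,0,\max}(M)^\Gamma$ is the ideal of paths with $r(0)=0$.
\end{definition}

\subsection{Geometric setup}
\label{subsec setup}
Let $D_N$ be a formally self-adjoint, first-order elliptic operator on $E_N$. If
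$\dim N$ is even, we take $E_N$ to be graded and $D_N$ to be odd. By elliptic
theory on a closed manifold \cite[Chapter 10]{HR}, for real $\lambda\neq0$ the
resolvent
\[
G_\lambda\coloneqq(D_N+i\lambda)^{-1}
\]
is a compact operator on $\HH$, has norm at most $1/|\lambda|$, and maps
$C^\infty(E_N)$ continuously to itself.

We consider Galois covers $M_1$ and $M_2=M_1/H$ of $N$, with quotient maps
$\pi\colon M_1\to M_2$ and $\alpha\colon\Gamma_1\to\Gamma_2=\Gamma_1/H$. The
lifts of $E_N$ and $D_N$ to $M_j$ are $E_j$ and $D_j$, and
$A_j=C^*_{\max}(M_j)^{\Gamma_j}$. The index $j$ is dropped in statements about a
single cover.

\section{Folding maps}
\label{sec folding}

\subsection{Definition of the folding map}
For a compactly supported section $u\in L^2(E_1)$, let $\pi_*u$ be its sum over
the fibres:
\[
(\pi_*u)(x)=\sum_{\pi(y)=x}u(y).
\]

\begin{proposition}
\label{prop folding}
There is a unique $*$-homomorphism
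$\Psi\colon\C[M_1]^{\Gamma_1}\to\C[M_2]^{\Gamma_2}$ such that
\begin{equation}
\label{eq folding}
\Psi(T)\,\pi_*u=\pi_*(Tu)
\end{equation}
for all $T$ and all compactly supported $u$. Moreover, \eqref{eq folding}
determines each operator $\Psi(T)$, and $\prop(\Psi(T))\leq\prop(T)$.
\end{proposition}

\begin{proof}
Use fundamental domains $\Omega_1$ and $\Omega_2=\pi(\Omega_1)$ in
\eqref{eq tensor}, and put $\Psi=\alpha\otimes\mathrm{id}$. This is a
$*$-homomorphism. It satisfies \eqref{eq folding} because
$\pi_*(\delta_\gamma\otimes v)=\delta_{\alpha(\gamma)}\otimes v$.

A compactly supported $w\in L^2(E_2)$ is a finite sum of disjointly supported
terms $\delta_\gamma\otimes v$. Lifting each term gives $w=\pi_*u$ with
$\pi(\supp u)\subseteq\supp w$. Thus \eqref{eq folding} determines $\Psi(T)$.
Since $\pi$ does not increase distances, $\Psi(T)w=\pi_*(Tu)$ is supported within
distance $\prop(T)$ of $\supp w$.
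\end{proof}

By maximality, $\Psi$ extends to a $*$-homomorphism $A_1\to A_2$. By the bound on
propagation, $r\mapsto\Psi\circ r$ is a $*$-homomorphism $\Psi_{L,0}$ between the
obstruction algebras.

\begin{remark}
These are the maps of \cite[section 3]{GXY}. There $\Psi(T)w$ is defined by
cutting up $w$ with a partition of unity, lifting each piece once, applying $T$,
and pushing down. The lifted pieces add up to a section $u$ with $\pi_*u=w$, so
the result is $\pi_*(Tu)$.
\end{remark}

\subsection{Lifts of local operators}
Let $U\subseteq N$ be a small ball and let $B$ be a compact operator on
$L^2(E_N|_U)$. Its \emph{lift} $B^M$ acts as $B$ on each sheet over $U$, and as
zero outside $p^{-1}(U)$. It lies in $\C[M]^\Gamma$, and its propagation is at
most twice the radius of $U$.

\begin{lemma}
\label{lem lift}
We have $\norm{B^M}_{\max}\leq\norm{B}$ and $\Psi(B^{M_1})=B^{M_2}$.
\end{lemma}

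\begin{proof}
The map $B\mapsto B^M$ is a $*$-homomorphism from the $C^*$-algebra
$\cK(L^2(E_N|_U))$ to $A$, so it is contractive. As $\pi$ identifies each sheet
in $M_1$ with a sheet in $M_2$, we have $B^{M_2}\pi_*=\pi_*B^{M_1}$. Now compare
with \eqref{eq folding}.
\end{proof}

\section{Functional calculus and the resolvent}
\label{sec calculus}

\subsection{Functional calculus on the maximal Roe algebra}
Regard $A$ as a Hilbert module over itself, with $\langle a,b\rangle=a^*b$. Its
adjointable operators form $\cM(A)$. Let $D$ act on $k\in\cS^\Gamma$ by
differentiating the kernel in its first variable. Then $D(kk')=(Dk)k'$, and
integration by parts gives $(Dk)^*k'=k^*(Dk')$. So the closure of this operator,
also written $D$, is a densely defined symmetric operator on the Hilbert module
$A$. We will apply the following general fact to it; see
\cite[Lemmas 9.7, 9.8, and Theorem 10.9]{Lance} or \cite[Theorems 2.2 and 3.1]{HPS}.

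\begin{theorem}
\label{thm Lance}
Let $T$ be a closed, densely defined, symmetric operator on the Hilbert module
$A$. Suppose that $T+i\lambda$ and $T-i\lambda$ have dense range for some
$\lambda>0$. Then $T$ is regular and self-adjoint, and its functional calculus is
a unital $*$-homomorphism $C_b(\R)\to\cM(A)$, $f\mapsto f(T)$, which sends
$(x+i\mu)^{-1}$ to the inverse of $T+i\mu$ for every real $\mu\neq0$.
\end{theorem}

\subsection{The resolvent}
\label{subsec resolvent}
Cover $N$ by small balls $U_1,\dots,U_m$, and choose real functions
$\phi_l\in C_c^\infty(U_l)$ with $\sum_l\phi_l^2=1$. Each commutator
$[D_N,\phi_l]$ is a bundle endomorphism supported in $U_l$. Put
$c=\sum_l\norm{[D_N,\phi_l]}$. For real $\lambda\neq0$, define elements of
$\C[M]^\Gamma$ by
\begin{equation}
\label{eq QR}
Q_\lambda\coloneqq\sum_l\big(\phi_l\,G_\lambda\,\phi_l\big)^M,\qquad
R_\lambda\coloneqq\sum_l\big([D_N,\phi_l]\,G_\lambda\,\phi_l\big)^M.
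\end{equation}
Lemma \ref{lem lift} gives $\norm{R_\lambda}_{\max}\leq c/|\lambda|$.

\begin{proposition}
\label{prop resolvent}
The operator $D$ on $A$ is regular and self-adjoint, and for $|\lambda|>c$,
\begin{equation}
\label{eq resolvent}
(D+i\lambda)^{-1}=Q_\lambda(1+R_\lambda)^{-1}\in A.
\end{equation}
\end{proposition}

\begin{proof}
On $C^\infty(E_N)$ we have
\[
(D_N+i\lambda)\,\phi_lG_\lambda\phi_l=\phi_l^2+[D_N,\phi_l]\,G_\lambda\phi_l.
\]
Read this identity on each sheet over $U_l$, where $D$ is a copy of $D_N$, and
sum over $l$. The result is $(D+i\lambda)Q_\lambda=1+R_\lambda$ on
$C_c^\infty(E)$.

Let $k\in\cS^\Gamma$. Because $G_\lambda$ is continuous on $C^\infty(E_N)$, the
operator $Q_\lambda$ takes the smooth family of sections $y\mapsto k(\cdot,y)$ to
a smooth family. Hence $Q_\lambda k\in\cS^\Gamma$, and
\begin{equation}
\label{eq parametrix}
(D+i\lambda)(Q_\lambda k)=(1+R_\lambda)k.
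\end{equation}
If $|\lambda|>c$, then $1+R_\lambda$ is invertible in $A^+$, so the right-hand
sides of \eqref{eq parametrix} are dense in $A$. This holds for both signs of
$\lambda$, so Theorem \ref{thm Lance} applies. Now \eqref{eq parametrix} says
that the multipliers $Q_\lambda$ and $(D+i\lambda)^{-1}(1+R_\lambda)$ agree on
$\cS^\Gamma$. They are therefore equal.
\end{proof}

\begin{corollary}
\label{cor natural}
If $f\in C_0(\R)$, then $f(D_j)\in A_j$ and $\Psi(f(D_1))=f(D_2)$.
\end{corollary}

\begin{proof}
The functions $f$ for which $(f(D_1),f(D_2))$ lies in the graph of
$\Psi\colon A_1\to A_2$ form a closed $*$-subalgebra of $C_0(\R)$. Use the same
$\phi_l$ and the same $\lambda>c$ on both covers. By Lemma \ref{lem lift}, $\Psi$
takes the elements \eqref{eq QR} for $M_1$ to those for $M_2$. By
\eqref{eq resolvent}, the subalgebra contains $(x+i\lambda)^{-1}$. This function
is injective and has no zeros, so the Stone--Weierstrass theorem finishes the
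proof.
\end{proof}

\section{Functoriality for the higher index}
\label{sec index}

\subsection{Higher index}
We use the standard representatives of the index, as in \cite[section 5]{GXY}.
Let $F$ be a \emph{normalizing function}, that is, a continuous odd function
$\R\to\R$ with limit $1$ at $+\infty$. If $\dim N$ is odd, put $W_0=1$ and
\[
W(F)=e^{\pi i(F+1)}(D).
\]
If $\dim N$ is even, let $e_\pm$ be the grading projections. Under
\eqref{eq tensor} they act on the factor $\cK(\HH)$. So they are multipliers of
$A$, and multiplication by them on either side commutes with $\Psi$. Put
$s=1-F^2$, $W_0=\diag(0,1)$, and
\[
W(F)=W_0+\begin{pmatrix}
e_+\,s^2(D)\,e_+ & e_+\,(Fs)(D)\,e_-\\[.5ex]
e_-\,(Fs(1+s))(D)\,e_+ & -e_-\,s^2(D)\,e_-
\end{pmatrix}.
\]
The element $W(F)$ is a unitary in the first case and an idempotent in the
second. In both cases,
\begin{equation}
\label{eq entries}
\text{each entry of $W(F)-W_0$ has the form $f(D)$ or $e_\pm f(D)e_\pm$, with
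$f\in C_0(\R)$,}
\end{equation}
where the two signs are independent and $f$ depends only on $F$. The
\emph{maximal higher index} is
$\Ind_{\Gamma,\max}D=[W(F)]-[W_0]\in K_\bullet(A)$, where $\bullet$ is the parity
of $\dim N$.

\subsection{Functoriality}
Write $W_j(F)$ for the element $W(F)$ on $M_j$. Corollary \ref{cor natural} and
\eqref{eq entries} give
\begin{equation}
\label{eq W natural}
\Psi(W_1(F))=W_2(F)\quad\text{for every normalizing function $F$.}
\end{equation}
In particular, $\Psi_*(\Ind_{\Gamma_1,\max}D_1)=\Ind_{\Gamma_2,\max}D_2$. This
consequence goes back to Valette \cite{MV} and was reproved in \cite{GXY}.

\section{Functoriality for the higher rho invariant}
\label{sec rho}

\subsection{Higher rho invariant}
From now on $N$ is spin, $D_N$ is its Dirac operator, and the scalar curvature
$\kappa$ is positive. Fix $\epsilon>0$ with $\epsilon^2<\min\kappa/4$. On every
cover, the spectrum of $D$ on $A$ avoids $(-\epsilon,\epsilon)$; see Lemma
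\ref{lem gap}.

We recall the definition from \cite[section 6]{GXY}. Let $F_0$ be a normalizing
function equal to $x/|x|$ for $|x|\geq\epsilon$, so that $W(F_0)=W_0$. Join it to
a family $(F_t)_{t>0}$ of normalizing functions that tend to $F_0$ uniformly on
$\{|x|\geq\epsilon\}$ as $t\to0$, and whose Fourier transforms have compact
supports shrinking to $\{0\}$ as $t\to\infty$. The standard choice is
$F_t(x)=\chi(x/t)$, where $\chi$ is a normalizing function with compactly
supported Fourier transform.

\begin{definition}
The \emph{maximal higher rho invariant} of $D$ is
\[
\rho_{\max}(D)=\big[t\mapsto W(F_t)\big]-[W_0]
\in K_\bullet\big(C^*_{L,0,\max}(M)^\Gamma\big).
\]
\end{definition}

The definition presupposes that the entries of $t\mapsto W(F_t)-W_0$ lie in the
obstruction algebra. Lemma \ref{lem local} verifies this for the standard choice.
The following proof applies to any choice of the family.

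\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{thm main}]
Use the same family $(F_t)_{t\geq0}$ on both covers. The map $\Psi_{L,0}$ applies
$\Psi$ at each time $t$. By \eqref{eq W natural}, it takes the path
$t\mapsto W_1(F_t)$ to the path $t\mapsto W_2(F_t)$, and it fixes the scalar
matrix $W_0$. Passing to $K$-theory gives
$(\Psi_{L,0})_*(\rho_{\max}(D_1))=\rho_{\max}(D_2)$.
\end{proof}

\section{Existence of the higher rho invariant}
\label{sec exist}

Two facts were used to define $\rho_{\max}(D)$. Both are known for the reduced
completion, but need care in the maximal one \cite{SS,GXY2}. We prove them here
so that no work is left inside the definition. The first is the Lichnerowicz
argument, which is carried out in much greater generality in \cite{GXY2}.

\begin{lemma}
\label{lem gap}
For $f\in C_b(\R)$ we have $\norm{f(D)}\leq\sup_{|x|\geq\epsilon}|f(x)|$.
\end{lemma}

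\begin{proof}
Multiplying an orthonormal frame over each $U_l$ by $\phi_l$ gives finitely many
vector fields $X_\nu$ on $N$ with $|\nabla u|^2=\sum_\nu|\nabla_{X_\nu}u|^2$. Put
$w=(\kappa/4-\epsilon^2)^{1/2}$, and lift $X_\nu$ and $w$ to $M$. For
$k\in\cS^\Gamma$, the Lichnerowicz formula $D^2=\nabla^*\nabla+\kappa/4$ gives
the following identity in $\cS^\Gamma$:
\[
(Dk)^*(Dk)-\epsilon^2k^*k=(wk)^*(wk)+\sum_\nu(\nabla_{X_\nu}k)^*(\nabla_{X_\nu}k).
\]
The right-hand side is positive in $A$. Hence $(Da)^*(Da)\geq\epsilon^2a^*a$ for
all $a\in\dom(D)$.

Let $g\in C_c(-\epsilon,\epsilon)$. Then $a=g(D)=(D+i)^{-1}\big((x+i)g\big)(D)$
lies in $\dom(D)$, and $Da=(xg)(D)$. So the non-negative function
$(\epsilon^2-x^2)|g|^2$ takes $D$ to an element that is at most $0$, and hence is
$0$. It follows that $g(D)=0$. The functional calculus therefore factors through
restriction to $\{|x|\geq\epsilon\}$.
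\end{proof}

The second fact concerns the paths $f(D/t)$, which Zeidler \cite{Zeidler} uses to
describe rho invariants.

\begin{lemma}
\label{lem local}
For $f\in C_0(\R)$, the path $t\mapsto f(D/t)$, with value $0$ at $t=0$, lies in
$C^*_{L,0,\max}(M)^\Gamma$. Hence so do the entries of $t\mapsto W(F_t)-W_0$ when
$F_t(x)=\chi(x/t)$.
\end{lemma}

\begin{proof}
The second claim follows from the first and \eqref{eq entries}, since $e_\pm$
have propagation zero. For the first, the Stone--Weierstrass theorem reduces us
to $f(x)=(x+i)^{-1}$, whose path is $r(t)=t(D+it)^{-1}$. We have
$\norm{r(t)}\leq1$. The $t$-derivative of $t/(x+it)$ has modulus
$|x|/(x^2+t^2)$, so by Lemma \ref{lem gap} the path $r$ is Lipschitz on
$[0,\infty)$ with constant $1/\epsilon$.

Given $\delta>0$, take the balls in subsection \ref{subsec resolvent} to have
radius at most $\delta/2$. Then $\prop(Q_t)\leq\delta$, and \eqref{eq resolvent}
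gives
\[
\norm{r(t)-tQ_t}_{\max}=\norm{r(t)R_t}_{\max}\leq c/t\qquad(t>c),
\]
where $c$ depends on $\delta$ but not on $t$. Consequently, for any $h>0$ we can
choose $a_0,a_1,\ldots\in\C[M]^\Gamma$ with $\norm{a_n-r(nh)}_{\max}<h$ and
$\prop(a_n)\to0$. The piecewise linear path with value $a_n$ at time $nh$ is
bounded and Lipschitz, its propagation tends to $0$, and it stays within
$h+h/\epsilon$ of $r$. Letting $h\to0$ shows that $r$ lies in the localization
algebra. Since $r(0)=0$, it lies in the obstruction algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann
algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{CWY}
S.~Chang, S.~Weinberger, and G.~Yu, \emph{Positive scalar curvature and a new
index theory for noncompact manifolds}, J. Geom. Phys. \textbf{149} (2020).

\bibitem{GXY}
H.~Guo, Z.~Xie, and G.~Yu, \emph{Functoriality for higher rho invariants of
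elliptic operators}, J. Funct. Anal. \textbf{280} (2021); arXiv:2005.01933.

\bibitem{GXY2}
H.~Guo, Z.~Xie, and G.~Yu, \emph{A Lichnerowicz vanishing theorem for the maximal
Roe algebra}, arXiv:1905.12299.

\bibitem{HPS}
B.~Hanke, D.~Pape, and T.~Schick, \emph{Codimension two index obstructions to
positive scalar curvature}, Ann. Inst. Fourier \textbf{65} (2015);
arXiv:1402.4094.

\bibitem{HR}
N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford University Press,
2000.

\bibitem{HR3}
N.~Higson and J.~Roe, \emph{Mapping surgery to analysis III: exact sequences},
$K$-Theory \textbf{33} (2005), 325--346.

\bibitem{Lance}
E.~C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Ser.
210, Cambridge University Press, 1995.

\bibitem{MV}
G.~Mislin and A.~Valette, \emph{Proper group actions and the Baum--Connes
conjecture}, Birkh\"auser, 2003.

\bibitem{PS}
P.~Piazza and T.~Schick, \emph{Bordism, rho-invariants and the Baum--Connes
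conjecture}, J. Noncommut. Geom. \textbf{1} (2007), 27--111.

\bibitem{Roe}
J.~Roe, \emph{Index theory, coarse geometry, and topology of manifolds}, CBMS
Regional Conf. Ser. in Math. 90, Amer. Math. Soc., 1996.

\bibitem{SS}
T.~Schick and M.~Seyedhosseini, \emph{On an index theorem of Chang, Weinberger,
and Yu}, arXiv:1811.08142.

\bibitem{Woronowicz}
S.~L. Woronowicz, \emph{Unbounded elements affiliated with $C^*$-algebras and
non-compact quantum groups}, Comm. Math. Phys. \textbf{136} (1991), 399--432.

\bibitem{XY}
Z.~Xie and G.~Yu, \emph{Positive scalar curvature, higher rho invariants and
localization algebras}, Adv. Math. \textbf{262} (2014), 823--866.

\bibitem{Zeidler}
R.~Zeidler, \emph{Positive scalar curvature and product formulas for secondary
index invariants}, J. Topol. \textbf{9} (2016), 687--724.

\bibitem{Zenobi}
V.~F. Zenobi, \emph{Interior Kasparov products for $\varrho$-classes on
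Riemannian foliated bundles}, arXiv:2201.10616.

\end{thebibliography}

\end{document}
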